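\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{restated}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{restated}
\newtheorem{thm-intro}{Theorem}
\newtheorem{cor-intro}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\hn}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathrm U}
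\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\widetilde{\mathrm{Gr}}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{Harmonic surfaces and universal twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study twistor lifts of nilconformal harmonic maps from arbitrary Riemann surfaces into a compact, simply connected, irreducible inner symmetric space. We show that all such maps lift into one and the same flag manifold, unless the target is $G_2/\SO(4)$, $\Sp(2m)/\U(2m)$ or the Grassmannian of oriented $2m$-planes in $\rn^{4m+1}$. For these targets exactly two flag manifolds are needed. We also determine all the flag manifolds into which every such map lifts. In the case of the Cayley plane, all three twistor spaces have this property.
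\end{abstract}

\maketitle

\section{Introduction}

This paper is about the twistor lifts of harmonic maps from a Riemann surface $M$ into a compact, simply connected, irreducible inner symmetric space $N=G/K$. Burstall and Rawnsley \cite{BR} attached to $N$ finitely many flag manifolds $T_I$ of $G$, its \emph{twistor spaces}, indexed by certain sets $I$ of nodes of the Dynkin diagram. Each of them fibres over $N$ and has an almost complex structure $J_2$ whose holomorphic curves project to harmonic maps. They proved that all harmonic two-spheres arise in this way.

A harmonic map with a $J_2$-holomorphic lift is \emph{nilconformal}: its $(1,0)$-derivative is nilpotent. For arbitrary $M$, the converse is due to Burstall \cite{Bu} for complex Grassmannians, and to Svensson and Wood for the other classical spaces \cite{SW1} and for $G_2/\SO(4)$ \cite{SW2}. In these results the twistor space depends on the map. Correia, Pacheco and Svensson \cite{CPS} found that for the Cayley plane $\Oc P^2$ it need not: every weakly conformal (equivalently, nilconformal) harmonic map into $\Oc P^2$ lifts into $T_4$. They suggested that nilpotent orbits could also be used for the other exceptional spaces. There are eight further inner ones, and we know of no lifting theorem for nilconformal maps from general surfaces into any of them.

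Our first step is a lifting theorem for every target, with a uniform proof.

\begin{thm-intro}[\ref{thm:lift}]
A harmonic map $\varphi:M\to N$ has a $J_2$-holomorphic lift into some twistor space of $N$ if and only if it is nilconformal.
\end{thm-intro}

Call a twistor space of $N$ \emph{universal} if every nilconformal harmonic map from every Riemann surface into $N$ has a $J_2$-holomorphic lift into it. The theorem of \cite{CPS} says that $T_4$ is universal for $\Oc P^2$. An older example is the unique twistor space of an even-dimensional sphere \cite{Sa}. Our main result decides exactly which targets admit a theorem of this kind.

\begin{thm-intro}[\ref{thm:main}]
The space $N$ has a universal twistor space if and only if it is not one of
\[
G_2/\SO(4),\qquad \Sp(2m)/\U(2m),\qquad \oGr_{2m}(\rn^{4m+1})\qquad(m\geq1).
\]
For each of these spaces, two twistor spaces suffice to lift all nilconformal harmonic maps, while no single one suffices even for harmonic two-spheres.
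\end{thm-intro}

In the excluded cases, a lift into the only possible candidate can require a square or cube root of a meromorphic function with a simple zero. In Theorem \ref{thm:class} we go on to classify all universal twistor spaces of every $N$. For the exceptional spaces this has the following consequence.

\begin{cor-intro}[\ref{cor:exc}]
A universal twistor space of $N$ has complex dimension at least $d(N)=\dim N-\rank N$. For each exceptional $N\neq G_2/\SO(4)$, the twistor space in Table \ref{tab:exc} is universal and attains this bound. All three twistor spaces $T_3$, $T_4$, $T_{34}$ of $\Oc P^2$ are universal.
\end{cor-intro}

\begin{table}[ht]
\begin{tabular}{ll|c|c}
\multicolumn{2}{c|}{$N$} & twistor space & $d(N)$\\ \hline
FI & $F_4/\Sp(3)\Sp(1)$ & full flag manifold & 24\\
FII & $F_4/\Spin(9)=\Oc P^2$ & $T_4$ & 15\\
EII & $E_6/\SU(6)\Sp(1)$ & full flag manifold & 36\\
EIII & $E_6/\Spin(10)\U(1)$ & $T_{156}$ & 30\\
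EV & $E_7/\SU(8)$ & full flag manifold & 63\\
EVI & $E_7/\Spin(12)\Sp(1)$ & $T_{1346}$ & 60\\
EVII & $E_7/E_6\U(1)$ & $T_{167}$ & 51\\
EVIII & $E_8/\Spin(16)$ & full flag manifold & 120\\
EIX & $E_8/E_7\Sp(1)$ & $T_{1678}$ & 108
\end{tabular}
\medskip
\caption{Universal twistor spaces of least dimension. Isotropy groups are given up to finite coverings.}\label{tab:exc}
\end{table}

We take from \cite{CPS} the idea of using nilpotent orbits. We regard the derivative of a harmonic map as one nilpotent element over the field of meromorphic functions on $M$, as is done for Higgs bundles on compact curves, for instance in \cite{Gi}. A twistor lift then becomes a rational point of a projective variety over this field. Over $\cn$, varieties of this kind occur in the work of Sekiguchi \cite{Se} and Reeder \cite{Re} on resolutions of nilpotent cones; see also \cite{Le}. To transfer a lift between twistor spaces we use the familiar reflections of Vogan diagrams \cite{CH}. The main point is to find reflections that preserve the existence of rational points, and to show that there are enough of them.

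Section \ref{se:twistor} sets up the twistor fibrations and the algebraic criterion for lifting. Section \ref{se:nil} contains the proof of Theorem \ref{thm:lift} and two ways of changing the twistor space. The main results are proved in Section \ref{se:univ}. The computations with Dynkin diagrams are in Appendix \ref{ap:moves}, and the facts we need on nilpotent orbits are in Appendix \ref{ap:orbits}.

Our conventions are these. Riemann surfaces are connected, but need not be compact. The group $G$ is compact, connected and simple, of rank $n$, and may have a centre. Nodes of Dynkin diagrams are numbered as in \cite{Bo}. A superscript $\cn$ denotes complexification, and $\oGr_p(\rn^k)$ is the Grassmannian of oriented $p$-planes in $\rn^k$.

\section{The twistor spaces of an inner symmetric space}\label{se:twistor}

We begin by recalling the construction of \cite{BR}, in a notation that allows us to compare all the twistor spaces of $N$ at one base point.

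\subsection{The canonical fibrations}

Write $N=G/K$, where $K$ is the identity component of the fixed group of an inner involution $\tau$, and let $\g=\fk\oplus\m$ be the symmetric decomposition. Fix a maximal torus $\ft\subset\fk$ of $\g$, with Weyl group $W$ and root spaces $\g^\alpha$. A root $\alpha$ is \emph{even} if $\g^\alpha\subset\fk^\cn$ and \emph{odd} if $\g^\alpha\subset\m^\cn$. Parity is additive.

We choose simple roots $\alpha_1,\dots,\alpha_n$ so that the odd ones are indexed by the set $I_0$ of Table \ref{tab:I0}; Appendix \ref{ap:moves} shows that this is possible. Let $\Delta^+$ be the set of positive roots. Fix non-zero vectors $X_i\in\g^{\alpha_i}$ and put
\[
X_0=\sum_{i\in I_0}X_i\in\m^\cn .
\]

\begin{table}[ht]
\small
\begin{tabular}{l|c|c|c}
$N$ & $I_0$ & $G^\cn$-orbit of $X_0$ & $d(N)$\\ \hline
$\Gr_p(\cn^{p+q})$ & $1,\dots,2p$ & $[2p+1,1^{q-p-1}]$ & $2pq-p$\\
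$\oGr_p(\rn^{p+q})$, $p+q$ odd & $n-p+1,\dots,n$ & $[2p+1,1^{q-p-1}]$ & $pq-p$\\
$\oGr_p(\rn^{p+q})$, $p,q$ even & $n-p,\dots,n$ & $[2p+1,1^{q-p-1}]$ & $pq-p$\\
$\Gr_p(\hn^{p+q})$ & $1,\dots,2p$ & $[(2p+1)^2,1^{2(q-p-1)}]$ & $4pq-p$\\
$\Gr_p(\hn^{2p})$ & $1,\dots,2p-1$ & $[(2p)^2]$ & $4p^2-p$\\
$\SO(2n)/\U(n)$ & $1,\dots,n-1$ & $[n^2]$ & $n^2-n-\lfloor n/2\rfloor$\\
FII & $3,4$ & $\tilde A_2$ & 15\\
EIII & $1,2,3,4$ & $A_4$ & 30\\
EVI & $1,\dots,6$ & $E_6$ & 60\\
EVII & $2,4,5,6,7$ & $(A_5)''$ & 51\\
EIX & $1,\dots,6$ & $E_6$ & 108\\
all others & $1,\dots,n$ & principal & $|\Delta^+|$
\end{tabular}
\medskip
\caption{Here $p<q$, and exponents in partitions are multiplicities. The last row consists of $\Gr_p(\cn^{2p})$, $\oGr_n(\rn^{2n})$ with $n$ even, $\Sp(n)/\U(n)$, $G_2/\SO(4)$, FI, EII, EV and EVIII.}\label{tab:I0}
\end{table}

For $w\in W$, set
\[
I(w)=\{i:\ w\alpha_i\text{ is odd}\}.
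\]
Define $\xi_w\in\ft$ by $w\alpha_i(\xi_w)=\ii$ for $i\in I(w)$ and $w\alpha_i(\xi_w)=0$ otherwise, where $\ii=\sqrt{-1}$. Let $\g^w_j$ be the $j$-eigenspace of $\ad(\xi_w/\ii)$ on $\g^\cn$. It lies in $\fk^\cn$ for even $j$ and in $\m^\cn$ for odd $j$. The centralizer $L_w$ of $\xi_w$ in $G$ is connected, so it lies in $K$. The adjoint orbit $G/L_w$ of $\xi_w$ depends only on $I=I(w)$ and is the flag manifold $T_I$. The projections
\[
\pi_w:T_{I(w)}=G/L_w\to G/K=N\qquad(w\in W)
\]
are the \emph{canonical fibrations} over $N$. The invariant almost complex structure $J_2$ has $(1,0)$-space
\[
\sum_{j<0\text{ even}}\g_j^w\ \oplus\sum_{j>0\text{ odd}}\g^w_j
\]
at $\xi_w$. We shall use the notation
\[
\fq_w=\sum_{j\geq0\text{ even}}\g^w_j,\qquad
\m_w^+=\sum_{j>0\text{ odd}}\g_j^w=\sum_{\alpha\in w\Delta^+\text{ odd}}\g^\alpha .
\]
The parabolic subgroup $Q_w\subset K^\cn$ with Lie algebra $\fq_w$ preserves $\m_w^+$, and $K/L_w=K^\cn/Q_w$.

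We say that $\varphi:M\to N$ \emph{lifts along $\pi_w$} if $\varphi=\pi_w\circ\psi$ for a $J_2$-holomorphic map $\psi$ defined on all of $M$. It \emph{lifts into $T_I$} if it lifts along some $\pi_w$ with $I(w)=I$.

\begin{remark}
If $I(w)=I(w')$, then $w'w^{-1}$ preserves parity, so its representatives normalize $K$. Hence $\pi_w$ and $\pi_{w'}$ differ by a $G$-equivariant isometry of $N$. They coincide when $K$ is its own normalizer, as for $\Oc P^2$. In general this freedom, which is also present in \cite{Bu,SW1}, cannot be avoided: for $N=S^2$ it accounts for holomorphic and antiholomorphic maps.
\end{remark}

\subsection{Twistor lifts}

Let $\varphi:M\to N$ be smooth. Pull back $G\to N$ and extend the structure group to get a principal $K^\cn$-bundle $E$ over $M$. A local frame $F$ of $\varphi$, that is, a map into $G$ with $\varphi=FK$, is a local section of $E$. Write $F^{-1}\dd F=\theta^\fk+\theta^\m$. The connection $\theta^\fk$ gives $E$ its Koszul--Malgrange holomorphic structure, and $\partial\varphi=\theta^\m_z\,\dd z$ is a $(1,0)$-form with values in $E\times_{K^\cn}\m^\cn$. The map $\varphi$ is harmonic precisely when $\partial\varphi$ is holomorphic \cite{BR}. It is \emph{nilconformal} if $\theta_z^\m$ is everywhere a nilpotent element of $\g^\cn$.

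\begin{lemma}[cf.\ \cite{BR}]\label{le:BR}
The map $\varphi$ lifts along $\pi_w$ if and only if $E$ has a holomorphic reduction to $Q_w$ with respect to which $\partial\varphi$ takes values in $\m_w^+$.
\end{lemma}

\begin{proof}
Smooth lifts $\psi$ correspond to smooth sections of $E/Q_w$. Take a local frame with $\psi=FL_w$. The section is holomorphic if and only if $\theta^\fk_{\bar z}\in\fq_w$, or equivalently $\theta^\fk_z\in\sum_{j\leq0}\g^w_j$. This condition and $\theta^\m_z\in\m_w^+$ together say that $\psi$ is $J_2$-holomorphic.
\end{proof}

Now let $\varphi$ be harmonic, and let $\F$ be the field of meromorphic functions on $M$. We use two facts about a holomorphic principal bundle over $M$ whose structure group is a connected linear algebraic group.
\begin{enumerate}
\item If $M$ is non-compact, the bundle is holomorphically trivial \cite{Gra}.
\item If $M$ is compact, the bundle is algebraic \cite{Ser}. It is algebraically trivial off a finite set, by Tsen's theorem that $\F$ is a $C_1$ field and \cite[Theorem 1.9]{St}.
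\end{enumerate}
Choose such a trivialization of $E$ and a non-zero meromorphic $1$-form $\eta$. Then $\partial\varphi=X\eta$ with $X\in\m^\cn\otimes\F$, and we say that $X$ \emph{represents} $\varphi$. It is nilpotent if and only if $\varphi$ is nilconformal. Write $K(\F)$ for the group of $\F$-points of $K^\cn$, and consider the closed subvariety
\[
\Z_w=\{(gQ_w,Y):\ \Ad g^{-1}(Y)\in\m_w^+\}\subset K^\cn/Q_w\times\m^\cn .
\]

\begin{proposition}\label{pr:crit}
If $X$ represents $\varphi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ lifts along $\pi_w$;
\item[(ii)] $(x,X)\in\Z_w$ for some $\F$-point $x$ of $K^\cn/Q_w$;
\item[(iii)] $X$ is $K(\F)$-conjugate to an element of $\m_w^+\otimes\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
A holomorphic section of $E/Q_w$ has meromorphic homogeneous coordinates in our trivialization, so it gives an $\F$-point of the projective variety $K^\cn/Q_w$. Conversely, an $\F$-point gives a meromorphic section, which extends holomorphically to all of $M$ since $\dim_\cn M=1$. The condition on $\partial\varphi$ in Lemma \ref{le:BR} is closed, so it may be tested off a discrete set. This proves that (i) and (ii) are equivalent. By the Bruhat decomposition, $K^\cn\to K^\cn/Q_w$ is locally trivial in the Zariski topology. It is therefore surjective on $\F$-points, and (ii) is equivalent to (iii).
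\end{proof}

\subsection{Harmonic spheres with prescribed derivative}

Our test maps come from superhorizontal holomorphic curves, constructed as in \cite{BG}.

\begin{lemma}\label{le:sphere}
Let $w\in W$ and let $X:\cn\to\g_1^w$ be a polynomial. There is a nilconformal harmonic map $\varphi_X:S^2\to N$ whose restriction to $\cn$ is represented by $X$.
\end{lemma}

\begin{proof}
Let $g:\cn\to G^\cn$ be the holomorphic solution of $g^{-1}g_z=X$ with $g(0)=1$. In a faithful representation its Picard iteration terminates, so $g$ is polynomial. Let $P^-$ be the parabolic subgroup with Lie algebra $\sum_{j\leq0}\g_j^w$. The map $\psi=gP^-$ into $G^\cn/P^-=G/L_w$ then extends smoothly to $S^2$.

Locally on $\cn$, write $g=Fb$ with $F$ in $G$ and $b$ in $P^-$, and let $b_0$ be the component of $b$ in the Levi factor $L_w^\cn$. Then
\[
\theta_z=\Ad b(X)-b_zb^{-1}\in\sum_{j\leq1}\g_j^w,\qquad
\theta_{\bar z}=-b_{\bar z}b^{-1}\in\sum_{j\leq0}\g^w_j .
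\]
These are complex conjugates of each other, so $\theta_z\in\g_0^w\oplus\g_1^w$. Thus $\psi$ is $J_2$-holomorphic on $\cn$, and on $S^2$ by continuity. Hence $\varphi_X=\pi_w\circ\psi$ is harmonic and nilconformal. Moreover, $\theta_z^\m=\Ad b_0(X)$ and $\theta^\fk_{\bar z}=-(b_0)_{\bar z}b_0^{-1}$. It follows that $Fb_0$, which does not depend on the choice of $F$, is a holomorphic section of $E$ over $\cn$ in which $\partial\varphi=X\dd z$.
\end{proof}

Taking $w=1$ and the constant $X=X_0$ gives a harmonic sphere, which we denote by $\varphi_0$.

\section{Nilconformal harmonic maps}\label{se:nil}

In this section we first produce one lift of a nilconformal harmonic map, and then show how to pass from it to others.

\begin{theorem}\label{thm:lift}
A harmonic map $\varphi:M\to N$ has a $J_2$-holomorphic lift into some twistor space of $N$ if and only if it is nilconformal.
\end{theorem}

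\begin{proof}
The condition is necessary, as observed in \cite{SW2}, because $\m_w^+$ consists of nilpotent elements.

Conversely, let $\varphi$ be represented by a nilpotent $X$, which we may assume is non-zero. The Jacobson--Morozov theorem holds over any field of characteristic zero \cite[Ch.~VIII, \S11]{Bo}, so $X$ belongs to an $\mathfrak{sl}_2$-triple $(X,H',Y')$ in $\g^\cn\otimes\F$. The $\fk$-component $H$ of $H'$ satisfies $[H,X]=2X$, and it is the bracket of $X$ with the $\m$-component of $Y'$. By Morozov's lemma (loc.\ cit.), $H$ is the neutral element of another triple containing $X$.

This triple integrates to a homomorphism from $\SL_2$ defined over $\F$. So $H$ is the derivative of a cocharacter of $K^\cn$ defined over $\F$. Maximal $\F$-split tori of a connected reductive group are conjugate under its $\F$-points \cite[Theorem 20.9]{Bor}. After conjugating by $K(\F)$, we may thus assume that $H$ comes from a cocharacter of our fixed maximal torus. Choose $w$ with $w\alpha_i(H)\geq0$ for all $i$. Then $X$ is a sum of root vectors for odd roots $\alpha$ with $\alpha(H)=2$, and these roots lie in $w\Delta^+$. By Proposition \ref{pr:crit}, $\varphi$ lifts along $\pi_w$.
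\end{proof}

\subsection{Admissible moves}

Let $s_i\in W$ be the reflection in $\alpha_i$, and suppose that $i\in I=I(w)$. Since $ws_i\alpha_j=w\alpha_j-\langle\alpha_j,\alpha_i^\vee\rangle w\alpha_i$, the set $I(ws_i)$ is the symmetric difference of $I$ and
\[
\{j:\ \langle\alpha_j,\alpha_i^\vee\rangle\text{ is odd}\}.
\]
We call the passage from $I$ to $I(ws_i)$ the \emph{move at $i$}. It is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] some $j\notin I$ has $\langle\alpha_i,\alpha_j^\vee\rangle=-1$, that is, $j$ is adjacent to $i$ and $\alpha_j$ is at least as long as $\alpha_i$;
\item[(b)] $\alpha_i$ is the long root of a subdiagram of type $C_3$ whose other two nodes are not in $I$.
\end{enumerate}
The inverse of an admissible move need not be admissible. For moves of type (b) we need the following known fact, whose proof we include.

\begin{lemma}\label{le:conic}
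Every quadratic form in three variables over $\F$ has a non-trivial zero.
\end{lemma}

\begin{proof}
For compact $M$ this follows from Tsen's theorem. Let $M$ be non-compact. We may assume that the form is $ax_1^2+bx_2^2+cx_3^2$ with $abc\neq0$. Away from the zeros and poles of $a,b,c$ it defines a holomorphic bundle of smooth conics. At a zero or pole, two of the coefficients, say $a$ and $b$, have orders of the same parity. Nearby, $-b/a=f^2$ with $f$ meromorphic. In the coordinates $y_1=(a/c)(x_1+fx_2)$ and $y_2=x_1-fx_2$, the conic is the constant one $y_1y_2+x_3^2=0$. These coordinates extend our bundle to a holomorphic $\cn P^1$-bundle over $M$, which has a holomorphic section by \cite{Gra}. In the original coordinates this section is meromorphic.
\end{proof}

\begin{proposition}\label{pr:move}
If $\varphi$ lifts along $\pi_w$ and the move at $i\in I(w)$ is admissible, then $\varphi$ lifts along $\pi_{ws_i}$.
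\end{proposition}

\begin{proof}
By Proposition \ref{pr:crit}, we may assume after conjugation that $X\in\m_w^+\otimes\F$. Put $\alpha=w\alpha_i$. All root spaces in $\m_w^+$ other than $\g^\alpha$ lie in $\m^+_{ws_i}$. So it is enough to remove the $\g^\alpha$-component of $X$ by an $\F$-point of $L_w^\cn$.

Let $J$ consist of the node $j$ in case (a), and of the two short nodes in case (b). The even roots $\pm w\alpha_j$, $j\in J$, define a homomorphism $\SL_k\to L_w^\cn$, with $k=2$ or $k=3$ respectively. Let $V$ be the sum of the root spaces for the roots in $\alpha+\sum_{j\in J}\mathbb Z\,w\alpha_j$. The projection $\m_w^+\to V$ along the other root spaces is $\SL_k$-equivariant.

As a module, $V$ is the space of linear forms in two variables in case (a), and of quadratic forms in three variables in case (b). Its lowest weight space is $\g^\alpha$, so the $\g^\alpha$-component of a form is its value at a fixed coordinate vector. The form determined by $X$ has a non-trivial zero in $\F^k$: this is clear in case (a) and is Lemma \ref{le:conic} in case (b). As $\SL_k(\F)$ is transitive on non-zero vectors, we can move this zero to the coordinate vector.
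\end{proof}

\subsection{Lifts into $T_{I_0}$}

Admissible moves will usually lead to $I_0$, but they do not reach every universal twistor space. For $\Oc P^2$, for example, no admissible move leads to $\{4\}$. The next result supplies the remaining lifts. Its proof ends with the specialization argument of the Lang--Nishimura lemma. Set
\[
W_0=\{w\in W:\ \alpha_i\in w\Delta^+\text{ for all }i\in I_0\}.
\]

\begin{proposition}\label{pr:special}
If $\varphi$ lifts into $T_{I_0}$, then it lifts into $T_{I(w)}$ for every $w\in W_0$.
\end{proposition}

\begin{proof}
Let $\varphi$ lift along $\pi_v$, with $I(v)=I_0$. Then $v$ preserves parity, so $I(vw)=I(w)$. We show that $\varphi$ lifts along $\pi_{vw}$. Replacing each $\alpha_i$ by $v\alpha_i$, we may assume that $v=1$, and then that $X\in\m_1^+\otimes\F$.

Let $t$ be an indeterminate and $\F'=\F(t)$. Grade $\g^\cn$ by the height of roots, and write
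\[
X+tX_0=Y_1+Y_2+\cdots,
\]
with $Y_j\in\m_1^+\otimes\F'$ of height $j$. Then $Y_1=\sum_{i\in I_0}c_iX_i$ with all $c_i\neq0$. Over the algebraic closure of $\F'$, it is therefore conjugate to $X_0$ under the maximal torus.

By Lemma \ref{le:open}, for $j\geq2$ the map $\ad X_0$ sends the part of $\fk^\cn$ of height $j-1$ onto the part of $\m^\cn$ of height $j$. Surjectivity of a linear map is unaffected by field extension, so the same holds for $\ad Y_1$ over $\F'$. Let $j\geq2$ be least with $Y_j\neq0$, and write $Y_j=[Z,Y_1]$ with $Z\in\fk^\cn\otimes\F'$ of height $j-1$. Conjugation by $\exp(-Z)$ removes $Y_j$ and otherwise changes only terms of greater height. Repeating this, we see that $X+tX_0$ is $K(\F')$-conjugate to $Y_1$.

Since $w\in W_0$, we have $Y_1\in\m_w^+\otimes\F'$. Hence $(x(t),X+tX_0)\in\Z_w$ for some $\F(t)$-point $x(t)$ of $K^\cn/Q_w$. Scale the homogeneous coordinates of $x(t)$ so that they are polynomials in $t$, not all divisible by $t$. Setting $t=0$ gives an $\F$-point $x(0)$, and $(x(0),X)\in\Z_w$ because $\Z_w$ is closed. Now apply Proposition \ref{pr:crit}.
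\end{proof}

The sphere $\varphi_0$ shows that this result is sharp.

\begin{proposition}\label{pr:nec}
If $\varphi_0$ lifts into $T_I$, then $I=I(w)$ for some $w\in W_0$.
\end{proposition}

\begin{proof}
Let $\fb_w\subset\g^\cn$ be the Borel subalgebra containing $\ft^\cn$ with roots $w\Delta^+$. Suppose that $\varphi_0$ lifts along $\pi_v$, with $I(v)=I$. Evaluating at a point of $\cn$, we see that $X_0$ is $K^\cn$-conjugate to an element of $\m_v^+\subset\fb_v$. The $K^\cn$-orbit of $\fb_v$ is projective, since $\fb_v\cap\fk^\cn$ is a Borel subalgebra of $\fk^\cn$. Its members containing $X_0$ thus form a non-empty projective variety.

Let $\fl$ be the Levi subalgebra with simple roots $\alpha_i$, $i\in I_0$, and let $S\subset K^\cn$ be the torus corresponding to its centre. Then $S$ fixes $X_0$, so it acts on this variety, and by Borel's theorem it has a fixed point $\fb$. As $\fl$ is the centralizer of $S$, the intersection $\fb\cap\fl$ is a Borel subalgebra of $\fl$ \cite[11.15]{Bor}. But $X_0$ is principal nilpotent in $\fl$, so it lies in only one Borel subalgebra of $\fl$ \cite{Ko}, namely $\fb_1\cap\fl$. Hence $\fb=\fb_w$ for some $w\in W_0$.

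Write $\fb_w=\Ad g(\fb_v)$ with $g\in K^\cn$. By the conjugacy of maximal tori in a Borel subgroup of $K^\cn$, we may assume that $g$ normalizes $\ft^\cn$. Then $g$ represents $wv^{-1}$, which therefore preserves parity. So $I(w)=I(v)$.
\end{proof}

\section{Universal twistor spaces}\label{se:univ}

We call $N$ \emph{special} if it is $G_2/\SO(4)$, or $\Sp(n)/\U(n)$ with $n$ even, or $\oGr_p(\rn^{2n+1})$ with $p\leq n$ and $p$ even.

\begin{theorem}\label{thm:class}
Let $T_I$ be a twistor space of $N$.
\begin{enumerate}
\item[(i)] If $N$ is not special, then $T_I$ is universal if and only if $I=I(w)$ for some $w\in W_0$. In particular, $T_{I_0}$ is universal.
\item[(ii)] If $N=\oGr_p(\rn^{2n+1})$ with $p\leq n$ and $p$ even, then $T_I$ is universal if and only if $|I|=p$ and $n\notin I$.
\item[(iii)] If $N$ is $\Sp(n)/\U(n)$ with $n$ even, or $G_2/\SO(4)$, then $T_I$ is not universal.
\end{enumerate}
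Whenever $T_I$ is not universal, some harmonic map $S^2\to N$ has no lift into it.
\end{theorem}

We prove this in \S\S\ref{ss:gen}--\ref{ss:G}. In the counterexamples, Proposition \ref{pr:crit} is applied to the restriction of a sphere $\varphi_X$ to $\cn$. There the coordinate $z$ is neither a square nor a cube in $\F$. We shall also use that a non-degenerate quadratic form over $\F$ which vanishes on a subspace of half the dimension is hyperbolic, so that its determinant is a square. For the classical groups we use the eigenspaces $V_\pm$ and the words $\sigma_1\sigma_2\cdots$ defined in \S\ref{ss:classical}.

\subsection{The case where $N$ is not special}\label{ss:gen}

A nilconformal harmonic map lifts along some $\pi_v$, by Theorem \ref{thm:lift}. By Proposition \ref{pr:comb}, a sequence of admissible moves leads from $I(v)$ to $I_0$. Proposition \ref{pr:move} then gives a lift into $T_{I_0}$, and Proposition \ref{pr:special} gives a lift into $T_{I(w)}$ for each $w\in W_0$. By Proposition \ref{pr:nec}, $\varphi_0$ lifts into no other twistor space.

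\subsection{The case $N=\oGr_p(\rn^{2n+1})$ with $p=2r\leq n$}

Suppose that $|I|=p$ and $n\notin I$. Then $p<n$, and $T_I$ is universal by Theorem \ref{thm:lift} and Propositions \ref{pr:comb} and \ref{pr:move}.

We always have $|I|\leq p$, since $|I|$ counts the sign changes in the word $\sigma_1\cdots\sigma_n\sigma_0$, which has $r$ plus signs. If $I=I(w)$, the eigenvalues of $\xi_w/\ii$ on $\cn^{2n+1}$ are integers of absolute value at most $|I|$. Thus $Y^{2|I|+1}=0$ for all $Y\in\m_w^+$. Since $X_0^{2p}\neq0$, the sphere $\varphi_0$ does not lift into $T_I$ when $|I|<p$.

It remains to find a sphere with no lift into any $T_I$ with $n\in I$. Choose $v\in W$ with word $({+}{-})^r({-})^{n-p}$, so that $I(v)=\{1,\dots,p-1\}$. Let $u_0,u_{\pm1},\dots,u_{\pm n}$ be weight vectors for the weights $0,\pm v\varepsilon_1,\dots,\pm v\varepsilon_n$, with $(u_k,u_{-k})=1$. Write $(a\wedge b)(x)=(b,x)a-(a,x)b$, and put
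\[
y=u_n+zu_{-n},\qquad
X=\sum_{k=1}^{p-2}u_k\wedge u_{-k-1}+u_{p-1}\wedge y .
\]
This is a polynomial with values in $\g_1^v$. Let $U\subset V_-\otimes\F$ be spanned by $u_0$ and the $u_{\pm k}$ with $k\geq p$. The kernel of $X$ is the sum of $\F u_1\subset V_+\otimes\F$ and $U\cap y^\perp$. As $(y,y)=2z$, the kernel of $X$ on $V_-\otimes\F$ is non-degenerate, of dimension $2(n-p+1)$, and its determinant is $z$ up to squares. So it has no isotropic subspace of dimension $n-p+1$.

Now suppose that $n\in I(w)$, that is, the word of $w$ has $\sigma_n=+$. The weight spaces for the $w\varepsilon_k$ with $\sigma_k=-$ span an isotropic subspace of $V_-$ of dimension $n-r$. Any $Y\in\m_w^+\otimes\F$ maps it into the span of the weight spaces for the $w\varepsilon_l$ with $\sigma_l=+$ and $l<n$, which has dimension $r-1$. So the kernel of $Y$ on $V_-\otimes\F$ contains an isotropic subspace of dimension $n-p+1$. Hence $X$ is not $K(\F)$-conjugate to $Y$, and $\varphi_X$ does not lift along $\pi_w$.

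\subsection{The case $N=\Sp(n)/\U(n)$ with $n$ even}

Here $I_0$ contains every node, so $W_0=\{1\}$. By Proposition \ref{pr:nec}, $\varphi_0$ lifts only into $T_{I_0}$. We construct a sphere that does not lift into $T_{I_0}$.

Let $\omega$ be the symplectic form on $\cn^{2n}$. Each $Y\in\m^\cn$ defines a quadratic form $q_Y(x)=\omega(Yx,x)$ on $V_-$, equivariantly for $K^\cn=\mathrm{GL}(V_-)$. If $v$ has word $({+})^n$, then $Y\mapsto q_Y$ identifies $\g_1^v$ with the space of all such forms. Choose $X$ with values in $\g_1^v$ so that
\[
q_X=zx_1^2+x_2^2+\dots+x_n^2 .
\]
If $I(w)=I_0$, the word of $w$ is alternating. The sum $\Lambda$ of the weight spaces for $w\varepsilon_1,\dots,w\varepsilon_n$ is Lagrangian, is preserved by $\m_w^+$, and meets $V_-$ in dimension $n/2$. So $q_Y$ vanishes on a subspace of half the dimension for every $Y\in\m_w^+\otimes\F$. The determinant of $q_X$ is not a square, and therefore $\varphi_X$ does not lift along $\pi_w$.

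\subsection{The case $N=G_2/\SO(4)$}\label{ss:G}

Again $\varphi_0$ lifts only into $T_{I_0}$. We have $\m^\cn=\cn^2\otimes S^3\cn^2$, where the $\SL_2$ of the short even roots acts on the second factor. Thus an element of $\m^\cn\otimes\F$ is a pair of binary cubics. Whether they have a common zero in $\mathbb P^1(\F)$ depends only on its $K(\F)$-orbit.

If $I(w)=I_0$, the roots of $\m_w^+$ are the images under $w$ of
\[
\alpha_1,\quad\alpha_2,\quad2\alpha_1+\alpha_2,\quad3\alpha_1+2\alpha_2 .
\]
On the coroot of the short even root $w(\alpha_1+\alpha_2)$ they take the values $-1,3,1,3$. The weight $-3$ is missing, so all cubics occurring in $\m_w^+$ vanish at one fixed point of $\mathbb P^1$.

On the other hand, if $I(v)=\{2\}$, then $\g_1^v=u\otimes S^3\cn^2$ for some $u\in\cn^2$. Take $X=u\otimes(x_1^3-zx_2^3)$. This cubic has no zero in $\mathbb P^1(\F)$, so $\varphi_X$ does not lift into $T_{I_0}$. Theorem \ref{thm:class} is now proved. \qed

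\subsection{Consequences}

\begin{theorem}\label{thm:main}
The space $N$ has a universal twistor space if and only if it is not one of
\[
G_2/\SO(4),\qquad \Sp(2m)/\U(2m),\qquad \oGr_{2m}(\rn^{4m+1})\qquad(m\geq1).
\]
For each of these spaces, two twistor spaces suffice to lift all nilconformal harmonic maps, while no single one suffices even for harmonic two-spheres.
\end{theorem}

\begin{proof}
In case (ii) of Theorem \ref{thm:class}, the conditions on $I$ cannot be met if $p=n$. If $p<n$, they are met by $I=\{1,\dots,p\}$, which comes from the word $({-}{+})^{p/2}({-})^{n-p}$. So Theorem \ref{thm:class} gives everything except that two twistor spaces suffice. By Theorem \ref{thm:lift} and Propositions \ref{pr:move} and \ref{pr:comb}(iii), we may take the full flag manifold $T_{I_0}$ and the space $T_{I_1}$ given by the last of these.
\end{proof}

\begin{corollary}\label{cor:exc}
A universal twistor space of $N$ has complex dimension at least $d(N)=\dim N-\rank N$. For each exceptional $N\neq G_2/\SO(4)$, the twistor space in Table \ref{tab:exc} is universal and attains this bound. All three twistor spaces $T_3$, $T_4$, $T_{34}$ of $\Oc P^2$ are universal.
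\end{corollary}

\begin{proof}
If $\varphi_0$ lifts along $\pi_w$, then $X_0$ is conjugate to an element of the nilradical $\sum_{j>0}\g_j^w$. The union of the $G^\cn$-conjugates of this nilradical has dimension at most $2\dim_\cn T_{I(w)}$. The $G^\cn$-orbit of $X_0$ has dimension $2d(N)$ by Appendix \ref{ap:orbits}, and the bound follows.

For FI, EII, EV and EVIII, the full flag manifold is $T_{I_0}$. For EIII, the moves at $4$ and then at $5$ are admissible and take $I_0$ to $\{1,5,6\}$.

For FII, EVI, EVII and EIX, let $H$ be the sum of the positive coroots of the subsystem with nodes $I_0$. It is the neutral element of a triple containing $X_0$, and $\alpha_i(H)=2$ for $i\in I_0$. Exactly one other node is adjacent to $I_0$. Its root takes the value $-4$, $-16$, $-8$, $-16$ on $H$ in the four respective cases, and the remaining simple roots vanish on $H$. So every $\alpha(H)$ is even, and $\alpha$ is odd precisely when $\alpha(H)\equiv2\pmod4$. Choose $w$ with all $w\alpha_i(H)\geq0$. Then $w\in W_0$, and $I(w)$ is the set of nodes labelled $2$ in the weighted Dynkin diagram of $X_0$. By \cite[\S8.4]{CM}, these sets are $\{4\}$, $\{1,3,4,6\}$, $\{1,6,7\}$ and $\{1,6,7,8\}$.

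The full flag manifolds have dimension $|\Delta^+|$. For FII, EIII, EVI, EVII and EIX, the complement of $I$ has type $B_3$, $A_3$, $3A_1$, $D_4$ and $D_4$. So $T_I$ has dimension $24-9$, $36-6$, $63-3$, $63-12$ and $120-12$, as claimed.

For $\Oc P^2$ we have now covered $T_4$ and $T_{34}=T_{I_0}$. The move at $3$ takes $\{3,4\}$ to $\{3\}$, and it is admissible by (a) with $j=2$.
\end{proof}

Weakly conformal harmonic maps into $\Oc P^2$ are nilconformal \cite{CPS}. So every such map lifts into each of $T_3$, $T_4$ and $T_{34}$.

\begin{example}
For $p<q$, the Grassmannian $\Gr_p(\cn^{p+q})$ has exactly $\binom{q-1}{p}$ universal twistor spaces. They consist of the flags whose successive quotients have dimensions $a_0,1,a_1,1,\dots,1,a_p$, where $a_k\geq1$ and $\sum a_k=q$. Indeed, these correspond to the separated words, all of which can be reached by Lemma \ref{le:words}. Any other word has fewer than $2p$ sign changes. For it, $Y^{2p}=0$ for all $Y\in\m_w^+$, whereas $X_0^{2p}\neq0$.
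\end{example}

\begin{remark}
The canonical fibrations over a product are the products of those over its factors. Hence Theorem \ref{thm:lift} holds for all compact simply connected inner symmetric spaces. Such a space has a universal twistor space if and only if none of its irreducible factors is listed in Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{Admissible moves on Dynkin diagrams}\label{ap:moves}

This appendix proves the following statement. The proof also shows that each set $I_0$ in Table \ref{tab:I0} belongs to the space indicated there.

\begin{proposition}\label{pr:comb}
Starting from any $I(w)$, sequences of admissible moves lead
\begin{enumerate}
\item[(i)] to $I_0$, if $N$ is not special;
\item[(ii)] to every $I=I(w')$ with $|I|=p$ and $n\notin I$, if $N=\oGr_p(\rn^{2n+1})$ with $p<n$ and $p$ even;
\item[(iii)] to $I_0$ or to $I_1$, in the remaining cases. Here $I_1=\{2\}$ for $G_2/\SO(4)$, $I_1=I_0\setminus\{n-1\}$ for $\Sp(n)/\U(n)$, and $I_1=I_0\setminus\{n\}$ for $\oGr_n(\rn^{2n+1})$.
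\end{enumerate}
\end{proposition}

\subsection{The classical groups}\label{ss:classical}

Take $G$ to be a special unitary, special orthogonal or symplectic group. In the defining representation, $\tau$ is conjugation by a matrix $\sigma$ with $\sigma^2=1$, whose eigenspaces we denote by $V_\pm$. For a Grassmannian of $p$-planes, with $p\leq q$, we let $V_+$ correspond to the $p$-plane. Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the usual coordinates on $\ft^\cn$, where $\ell=n+1$ in type $A$ and $\ell=n$ otherwise. The \emph{word} of $w$ is $\sigma_1\cdots\sigma_\ell$, where $\sigma_k$ is the sign of $\sigma$ on the weight space for $w\varepsilon_k$.

A node $i<\ell$ belongs to $I=I(w)$ exactly when $\sigma_i\neq\sigma_{i+1}$, and the move at $i$ exchanges these two signs. By (a), if $a$ and $b$ are opposite signs, then the replacements of subwords
\[
aab\to aba,\qquad baa\to aba
\]
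are admissible moves. Call a word \emph{separated} if each plus sign has a minus sign immediately on both sides.

\begin{lemma}\label{le:words}
Consider a word with $r$ plus signs and $s\geq r$ minus signs. If $s=r$, these replacements lead to an alternating word. If $s>r$, they lead to every separated word with the same $r$ and $s$.
\end{lemma}

\begin{proof}
Call a pair of equal adjacent signs a \emph{double}. Note that $aaba$ and $abaa$ can be replaced by each other. Among the words that can be reached, take one with the fewest doubles.

It cannot have doubles of both signs. Otherwise it contains a subword $aa(ba)^kbb$, which can be changed to $(ab)^kaabb$ and then to $(ab)^{k+2}$, removing two doubles. If it has a double $aa$, then it begins and ends with $a$. Otherwise, up to reversal, it ends with $aa(ba)^kb$, which can be changed to $(ab)^kaab$ and then to $(ab)^{k+1}a$, removing one double.

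So either the word is alternating, or there is a sign $a$ such that every $b$ stands between two $a$'s. In the second case $a$ is in the strict majority. Hence the word is alternating if $s=r$ and separated if $s>r$. Finally, the exchanges ${-}{-}{+}{-}\leftrightarrow{-}{+}{-}{-}$ carry a minus sign from one block of minus signs to the next, so they connect all separated words.
\end{proof}

\emph{Complex and quaternionic Grassmannians.} Here $(r,s)=(p,q)$, and in the quaternionic case $n\notin I$ always. We reach $({-}{+})^p({-})^{q-p}$ if $p<q$, and an alternating word if $p=q$. Both give $I_0$.

\emph{The spaces $\oGr_p(\rn^{2n})$ with $p\leq n$ and $p$ even.} Here $r=p/2$, and $n\in I$ exactly when $n-1\in I$. We reach $({-})^{s-r}({+}{-})^r$ if $p<n$, and an alternating word if $p=n$. Both give $I_0$.

\emph{The spaces $\oGr_p(\rn^{2n+1})$ with $p\leq n$.} Here $r=\lfloor p/2\rfloor$. Let $\sigma_0$ be the sign of $\sigma$ on the zero weight space, so that $n\in I$ exactly when $\sigma_n\neq\sigma_0$. If $p$ is odd, then $\sigma_0=+$ and $s>r$, and the word $({-})^{s-r}({+}{-})^r$ gives $I_0$. If $p$ is even, then $\sigma_0=-$, and the separated words are precisely those with $|I|=p$ and $n\notin I$. For $p<n$ we have $s>r$, which proves (ii). For $p=n$ we reach $({-}{+})^r$ or $({+}{-})^r$, which give $I_0$ and $I_1$.

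\emph{The spaces $\Sp(n)/\U(n)$.} Here $n\in I$ always, and the move at $n$ changes $\sigma_n$. Changing all signs does not affect $I$, so let $\delta=s-r\geq0$. If $\delta\geq3$, we first reach $({-}{+})^r({-})^\delta$. The move at $n$ is then admissible by (b), and it lowers $\delta$ by $2$. So we may assume that $\delta\leq2$. If $\delta\leq1$, we reach an alternating word, which gives $I_0$. If $\delta=2$, then $n$ is even and we reach $({-}{+})^r{-}{-}$, which gives $I_1$.

\emph{The spaces $\SO(2n)/\U(n)$.} Here $n\in I$ exactly when $\sigma_{n-1}=\sigma_n$, and the move at $n$ then changes both of these signs. Alternating words give $I_0$. We choose the coordinates so that the word of $w=1$ is alternating, replacing $\varepsilon_n$ by $-\varepsilon_n$ if necessary. Again let $\delta=s-r\geq0$. If $\delta\geq3$, we reach $({-}{+})^r({-})^\delta$. The move at $n$ is then admissible by (a) with $j=n-2$, and it replaces $\delta$ by $|\delta-4|<\delta$. So we may assume that $\delta\leq2$. Elements of $W$ change an even number of signs, so $\delta\equiv0\pmod4$ when $n$ is even. Hence $\delta\leq1$, and we reach an alternating word.

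\subsection{The exceptional groups}

We write a set of nodes as a string of digits, and $\mv{i}$ for an admissible move at $i$.

\emph{Type $G_2$.} The sets are $1$, $2$ and $12$. As $\alpha_1$ is short, we have $1\mv{1}12$.

\emph{Type $F_4$.} If $I$ contains just one of the nodes $1,2$, the move at that node is admissible and adds the other. If $I$ contains just one of $3,4$, the move at that node is admissible, adds the other, and changes nothing else. So we reach $34$, $1234$ or $12$. In the last case we continue with
\[
12\mv{2}23\mv{3}234\mv{2}124\mv{4}1234,
\]
where the first move is of type (b). The non-empty subsets of $\{3,4\}$ belong to FII, and the other sets to FI.

\emph{Type $E_n$.} The diagram is the chain $1,3,4,\dots,n$ with the node $2$ attached to $4$. The move at $i\in I$ changes the membership of every neighbour of $i$, and it is admissible if some neighbour is not in $I$.

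We argue by induction, starting from the subdiagram $D_5$ on the nodes $1,\dots,5$. By \S\ref{ss:classical}, applied to $\oGr_2(\rn^{10})$, $\SO(10)/\U(5)$ and $\oGr_4(\rn^{10})$, each non-empty set of nodes of $D_5$ leads to $245$, $1234$ or $12345$. In $E_n$ the set $\{n\}$ leads to $\{n-1,n\}$, so we may assume that $I$ meets the subdiagram on $1,\dots,n-1$. A move that is admissible in this subdiagram is admissible in $E_n$, and has the same effect on the nodes $1,\dots,n-1$. It therefore suffices to treat the final sets for the subdiagram, with and without the node $n$.

In $E_6$, the sequences
\begin{gather*}
245\mv{5}256\mv{2}2456\mv{4}346\mv{6}3456\mv{3}1356\mv{5}1345\mv{4}124\mv{1}1234,\\
12346\mv{6}123456,\qquad 12345\mv{5}12356\mv{2}123456
\end{gather*}
show that we reach $1234$ or $123456$. In $E_7$, the sequences
\begin{gather*}
1234\mv{4}145\mv{1}1345\mv{5}1356\mv{6}1367\mv{3}3467\mv{4}24567,\\
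12347\mv{7}123467\mv{6}123456
\end{gather*}
show that we reach $24567$, $123456$ or $1234567$. In $E_8$, the sequences
\begin{gather*}
24567\mv{7}24578\mv{5}25678\mv{2}245678\mv{4}34678\mv{3}13678\mv{6}13568\\
\mv{5}13458\mv{4}1248\mv{1}12348\mv{8}123478\mv{7}123467\mv{6}123456,\\
1234568\mv{8}12345678,\qquad 1234567\mv{7}1234578\mv{5}1235678\mv{2}12345678
\end{gather*}
show that we reach $123456$ or $12345678$.

The groups $E_6$, $E_7$, $E_8$ have two, three and two inner symmetric spaces, and moves do not change the space. So each space has exactly one of these final sets. For the set of all nodes, the odd roots are those of odd height. There are $40$, $70$ and $128$ of them, which identifies EII, EV and EVIII. In $E_7$, the set $7$ belongs to the Hermitian space EVII, and
\[
7\mv{7}67\mv{6}56\mv{5}45\mv{4}234\mv{3}123\mv{2}1234 ,
\]
so $24567$ belongs to EVII. The remaining final sets belong to EIII, EVI and EIX. This proves Proposition \ref{pr:comb}. \qed

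\section{Nilpotent orbits of maximal dimension}\label{ap:orbits}

We use the following results of Kostant and Rallis \cite{KR}. There are finitely many nilpotent $K^\cn$-orbits in $\m^\cn$, and every $Y\in\m^\cn$ satisfies
\[
\tfrac12\dim_\cn\Ad G^\cn(Y)=\dim_\cn\Ad K^\cn(Y)\leq d(N)=\dim N-\rank N .
\]

The element $X_0$ is principal nilpotent in the Levi subalgebra with nodes $I_0$. This gives the partitions and Bala--Carter labels in Table \ref{tab:I0}. In $E_7$ there are two classes of Levi subalgebras of type $A_5$, but the orbit $(A_5)'$ has dimension $108>2\cdot51$ and is excluded for EVII by the inequality above. In every row of the table,
\begin{equation}\label{eq:dim}
\dim_\cn\Ad G^\cn(X_0)=2d(N).
\end{equation}
Indeed, a principal orbit has dimension $2|\Delta^+|$. By \cite[\S8.4]{CM}, the orbits listed for FII, EIII, EVI, EVII and EIX have dimensions $30$, $60$, $120$, $102$ and $216$. For the classical rows, let $c$ be the sum of the squares of the parts of the dual partition, and let $o$ be the number of odd parts of the partition. The orbit then has codimension $c-1$ in $\mathfrak{sl}$, $(c-o)/2$ in $\mathfrak{so}$ and $(c+o)/2$ in $\mathfrak{sp}$ \cite[\S6.1]{CM}. The dual partitions are $[q-p,1^{2p}]$ in the first three rows, $[2(q-p),2^{2p}]$ in the fourth, and $[2^n]$ in the fifth and sixth. Substitution gives \eqref{eq:dim}.

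\begin{lemma}\label{le:open}
We have $\m_1^+\subset[\fk^\cn,X_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, the $K^\cn$-orbit $\mathcal O$ of $X_0$ has the largest possible dimension. So it does not meet the closure of any other nilpotent orbit. As there are finitely many of these, all nilpotent elements of $\m^\cn$ near $X_0$ lie in $\mathcal O$. If $Y\in\m_1^+$, then $X_0+tY\in\m_1^+$ is nilpotent, and so it lies in $\mathcal O$ for small $t\in\cn$. Hence $Y\in T_{X_0}\mathcal O=[\fk^\cn,X_0]$.
\end{proof}

\end{document}
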